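# Adaptation in the estimation of convex sets from noisy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex body $K\subseteq[0,1]^d$ is observed through noisy values of its indicator at $n$ random points. We determine how accurately each individual body can be recovered, in every dimension $d\ge2$ and without logarithmic loss. The answer is given by $w_K(t)$, the volume of the union of the caps of $K$ of volume at most $t$. First, we prove an oracle inequality for least squares over all convex sets, and show that its risk at $K$ is of exact order $w_K(1/n)$. This extends the Bárány–Larman theorem on random polytopes to noisy data, and gives the rate $n^{-1}\log^{d-1}n$ at polytopes. Second, for Gaussian noise of variance $\sigma^2\geq1$, we show that the local minimax risk at $K$ is of order $w_K(\sigma^2/n)$. Third, we attain this rate in polynomial time, simultaneously over all bodies that are not too small. The proofs extend the invelope method of Feng, Guntuboyina, Kim and Samworth from polytopes to arbitrary convex bodies.

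## 1 Introduction

The recovery of a convex set from random data is among the oldest shape-constrained estimation problems. It arises in support estimation, image analysis and classification; see Korostelev and Tsybakov (1993) and Brunel (2018). As elsewhere in the field, the natural estimators have no tuning parameters, and one hopes that they improve automatically on their worst-case rate when the target is simple.

For noiseless data this hope is realised in a very precise form. Call the intersection of a convex body $K\subseteq\mathbb R^d$ with a closed half-space a *cap*. Let $w_K(t)$ be the volume of the *wet part* of $K$, the union of all caps of volume at most $t$. If $K$ has unit volume and $K_n$ is the convex hull of $n$ uniform points in $K$, then Bárány and Larman (1988) proved that
$$\mathbb E|K\setminus K_n|\asymp w_K(1/n).$$
The right-hand side ranges from $n^{-1}\log^{d-1}n$ for polytopes to $n^{-2/(d+1)}$ for balls.

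We ask whether this description survives in the presence of noise. Let $X_1,\dots,X_n$ be independent and uniform on $Q:=[0,1]^d$, and suppose that we observe
$$Y_i=\mathbb 1_K(X_i)+\sigma\xi_i,\tag{1}$$
where the $\xi_i$ are independent standard Gaussians, independent of the design. Writing $\mathcal C$ for the class of closed, convex subsets of $Q$, a *least squares estimator* is any measurable choice of
$$\hat C_n\in\operatorname*{argmin}_{C\in\mathcal C}\ \sum_{i=1}^n\{Y_i-\mathbb 1_C(X_i)\}^2 .$$
For binary responses this is empirical risk minimisation over convex classifiers. We measure loss by the volume $|\hat C_n\triangle K|$ of the symmetric difference.

The worst case is well understood. For fixed $\sigma$, the minimax rate is $n^{-2/(d+1)}$ (Korostelev and Tsybakov, 1993; Mammen and Tsybakov, 1995; Brunel, 2013). Han (2021) showed that least squares attains it even when $d\ge4$, where the usual entropy integral diverges; see also Kur, Dagan and Rakhlin (2019). The closest work on adaptation is that of Brunel (2013). By selecting among polytopal fits, he obtains the rate $n^{-1}\log n$ at polytopes with a bounded number of vertices, and the minimax rate up to a logarithmic factor in general. To our knowledge, it has remained open whether $\hat C_n$ itself adapts to polytopes, and what the best attainable rate is near a given convex body. There is also a computational obstacle, since the optimisation problem defining $\hat C_n$ is NP-hard for $d\ge3$ (Abam, Lavasani and Pankratov, 2022).

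Section 2 shows that, at a fixed noise level,
$$\mathbb E|\hat C_n\triangle K|\asymp w_K(1/n)$$
for every convex body of volume at least $n^{-1/2}$. Adaptation at a nearly parametric rate therefore occurs in all dimensions. This contrasts with convex regression, where for $d\ge5$ the least squares estimator has risk of order $n^{-4/d}$, up to logarithms, even at affine functions (Kur, Gao, Guntuboyina and Sen, 2024). Section 3 identifies $w_K(\sigma^2/n)$ as the local minimax risk at $K$ for every $\sigma\ge1$, and attains it by linear programming.

Our starting point is an idea of Feng, Guntuboyina, Kim and Samworth (2021), who studied the log-concave maximum likelihood estimator for $d\le3$. They observed that closeness to a uniform density on a simplex, in an integrated sense, forces pointwise control on inner sets that they call *invelopes*. They cut the shells between successive invelopes into a few simple pieces, and applied a global entropy bound on each piece. Kur et al. (2024) obtained related local entropy bounds for convex functions on polytopes. We carry out this programme for sets. Our pieces are the regions of Macbeath (1952), used as in the cap coverings of Bárány and Larman (1988) and the nets of Abdelkader and Mount (2018). They are available in every convex body, and a reflection lets them control errors outside the body too. We pay for a piece only when the competing set actually deviates there, which is why no logarithms are lost.

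The main results are proved in the Appendix. The geometric lemmas, whose labels begin with S, are collected in the supplementary section that follows it.

### 1.1 Notation and background

Fix $d\ge2$. We write $|A|$ for Lebesgue measure and $\log_+x:=\max(1,\log x)$. Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$ unless we say otherwise.

For a convex body $K$ and $y\in K$, let $v_K(y)$ be the least volume of a cap containing $y$, so that $w_K(t)=|\{v_K\le t\}|$. The floating bodies $\{v_K>t\}$ play the role of invelopes. Bárány and Larman (1988) showed that, for $0<t\le|K|$,
$$t\log_+^{d-1}(|K|/t)\lesssim w_K(t)\lesssim|K|^{\frac{d-1}{d+1}}\,t^{\frac2{d+1}},\tag{2}$$
and that the lower bound gives the correct order for simplices. We also use the following regularity properties, proved in Lemmas S1 and S3:
$$w_K(t')\lesssim\frac{t'}{t}\,w_K(t)\quad(t\le t'),\qquad w_K(t)\lesssim\Big(\frac t{t'}\Big)^{1/d}w_K(t')\quad(t\le t'\le|K|),\tag{3}$$
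$$w_C(t)\lesssim w_K(t)+|C\triangle K|\quad\text{for all convex bodies }C,K.\tag{4}$$

The *Macbeath region* of $y\in K$, translated to the origin, is
$$M(y):=\{z:y+z\in K,\ y-z\in K\},\qquad\text{with volume } u(y):=|M(y)|.$$
We call $K$ *centred* if $0\in K$ and $u(0)\ge(2d)^{-d}|K|$. This holds when the origin is the centroid, since then $K/d\subseteq M(0)$. For centred $K$, let $g=g_K$ be its Minkowski functional, and let $\nu$ be its cone measure on $\partial K$. Thus $\nu(\partial K)=|K|$, and $dx=d\,r^{d-1}dr\,\nu(d\theta)$ when $x=r\theta$ with $\theta\in\partial K$. Put
$$t_0(K):=(4d)^{-d}|K|,\qquad \mathcal A:=\{x:1/2\le g(x)\le3/2\}.$$
For $0<t\le t_0(K)$ and $\theta\in\partial K$, let $a_t(\theta)$ be the smallest $a\in\{1/2,1/4,\dots\}$ with $u((1-a)\theta)\ge t$; it exists by Lemma S1. The *anchor* of $x=r\theta\in\mathcal A$ at level $t$ is
$$y(x):=(1-a)\theta,\qquad\text{where }a:=\max\{|1-r|,\,a_t(\theta)\}.\tag{5}$$
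In words, we reflect $x$ into $K$ if necessary, and then push it inwards until its Macbeath region has volume at least $t$.

An *$\varepsilon$-bracket* is a pair of Borel sets $S\subseteq T$ with $|T\setminus S|\le\varepsilon$; it contains $C$ if $S\subseteq C\subseteq T$. Let $H_{[\,]}(\varepsilon,\mathcal D)$ be the logarithm of the least number of $\varepsilon$-brackets needed to cover a class $\mathcal D$. The entropy bound of Bronshtein (1976), in its bracketing form (van der Vaart and Wellner, 1996, Corollary 2.7.9), combines with John's theorem to give
$$H_{[\,]}\big(\rho|B|,\{\text{closed convex subsets of }B\}\big)\lesssim\rho^{-(d-1)/2}\tag{6}$$
for every convex body $B$ and $\rho\in(0,1]$. Finally, let $\mathcal C(K,\delta):=\{C\in\mathcal C:|C\triangle K|\le\delta\}$.

## 2 Adaptation of the least squares estimator

We work here in a model that covers both regression and classification. Let $(X_i,Y_i)$ be independent copies of $(X,Y)$, with $X$ uniform on $Q$. Put $W:=2Y-1$ and $m(x):=\mathbb E(W\mid X=x)$, and assume that for some $b,h>0$,
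$$\mathbb E(e^{|W|/b}\mid X)\le2\qquad\text{and}\qquad|m(X)|\ge h\qquad\text{almost surely.}\tag{7}$$
Model (1) satisfies (7) with $h=1$ and $b\asymp1+\sigma$. For binary $Y$, (7) is the margin condition of Massart and Nédélec (2006).

The estimator $\hat C_n$ maximises $\sum_iW_i\mathbb 1_C(X_i)$ over $\mathcal C$. The optimal set $G:=\{m>0\}$ need not be convex, and the excess squared error risk of a set $C$ is
$$\mathcal E(C):=\int_{C\triangle G}|m|\ \ge\ h\,|C\triangle G|.$$
Write $r_n(K):=w_K(1/n)+n^{-1}\log n$.

**Theorem 1.** *Assume (7), and let $n\ge2$ and $\tau\in(0,1]$. There exists $A>0$, depending only on $d$, $b/h$ and $\tau$, such that every least squares estimator satisfies*
$$\mathbb E\,\mathcal E(\hat C_n)\le\inf_K\big\{(1+\tau)\,\mathcal E(K)+Ab\,r_n(K)\big\},$$
*where the infimum is over all convex bodies $K\subseteq Q$.*

The term $n^{-1}\log n$ accounts for locating a very small body. By (2), it is absorbed by $w_K(1/n)$ once $|K|\ge n^{-1/2}$. In that case the bound is exact, provided that there really is noise.

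**Theorem 2.** *Assume (7), and let $n\ge2$. Suppose that $G=K$ is a convex body with $|K|\ge n^{-1/2}$, and that $\mathbb P(W\le-h\mid X=x)\ge q>0$ for $x\in K$. Then every least squares estimator satisfies*
$$\mathbb E|\hat C_n\triangle K|\asymp w_K(1/n),$$
*with constants depending only on $d$, $b/h$ and $q$.*

A condition like $q>0$ is needed, because without noise $K$ is itself a minimiser. The condition holds in model (1), and in classification when labels inside $K$ are flipped with probability bounded away from zero.

**Example 1** (Polytopes). If $S\subseteq P$ are convex bodies, then $v_S\le v_P$ on $S$. Hence a polytope $P\subseteq Q$ that can be triangulated into $k$ simplices has $r_n(P)\lesssim kn^{-1}\log^{d-1}n$. Theorem 1 gives this rate whenever $G$ is close to such a polytope. For fixed $P$, Schütt (1991) showed that $w_P(t)$ is asymptotic to a dimensional constant times $T(P)\,t\log^{d-1}(1/t)$, where $T(P)$ is the number of flags of $P$. So, under the conditions of Theorem 2,
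$$\mathbb E|\hat C_n\triangle P|\asymp T(P)\,\frac{\log^{d-1}n}{n}$$
for all large $n$, with constants that do not depend on $P$.

**Example 2** (Curved bodies). Schütt and Werner (1990) proved that $t^{-2/(d+1)}w_K(t)$ converges, as $t\to0$, to a dimensional constant times the affine surface area of $K$. Thus the risk in Theorem 2 is $o(n^{-2/(d+1)})$ if and only if the affine surface area vanishes.

Both theorems rest on a covering result, Proposition 4 below. It associates with $K$ a fixed family of boxes such that $C\triangle K$, for any nearby convex $C$, is covered by a subfamily of total volume $O(|C\triangle K|+w_K(t))$. Applying (6) in each box gives the local entropy bound of Proposition 5. For indicator functions, squared $L_2$ distance equals $L_1$ distance, so a single discretisation step then suffices. No entropy integral appears, and so the argument works for every $d$.

## 3 Adaptation at every noise level in polynomial time

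We return to model (1), now with known $\sigma\ge1$, and write $N:=n/\sigma^2$ for the effective sample size. The constants in Section 2 depend on the noise level, and we do not claim that least squares is optimal as $\sigma$ grows. The next result gives the optimal dependence.

**Theorem 3.** *There exists $N_0$, depending only on $d$, such that the following hold for $N\ge N_0$.*

*(i) The randomised estimator $\tilde C_n\in\mathcal C$ defined below satisfies*
$$\mathbb E_K|\tilde C_n\triangle K|\lesssim w_K(1/N)$$
*for every convex body $K\subseteq Q$ with $|K|\ge N^{-1/2}$.*

*(ii) For every convex body $K\subseteq Q$ with $|K|\ge2N^{-1/2}$,*
$$\inf_{\hat G}\ \sup_{G\in\mathcal C(K,\,w_K(1/N))}\mathbb E_G|\hat G\triangle G|\asymp w_K(1/N),$$
*where the infimum is over all estimators. The upper bound is attained by $\tilde C_n$.*

For fixed $\sigma$, Theorem 1 shows that least squares also attains the rate in (ii). At an exact polytope with $d\ge3$, the estimator of Brunel (2013) is better by a power of $\log n$. Part (ii) shows that no such gain can persist on a neighbourhood of radius $w_K(1/N)$.

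The estimator alternates local voting with a convex fit. Iteratively adapted windows are familiar from Polzehl and Spokoiny (2000), and local estimation followed by a convex fit from Kur and Putterman (2022). Here the windows are the Macbeath regions of the current estimate. The constants $k_0\in\mathbb N$, $\rho\in(0,1/32]$ and $L\ge1$ below depend only on $d$, and are fixed in the proof.

**Pilot.** Using the first $\lfloor n/2\rfloor$ observations, let $C_0$ be a least squares estimator over the family $\mathcal P$ of convex hulls of at most $k_0$ points of $Q\cap\lceil N\rceil^{-1}\mathbb Z^d$. Move the origin to the centroid of $C_0$, and let $g_0$ and $\nu_0$ be its Minkowski functional and cone measure. Define
$$\mathcal G:=\{\text{convex bodies }C:\ 0.9\,C_0\subseteq C\subseteq1.1\,C_0\}.$$
Every member of $\mathcal G$ is centred.

**Refinement.** Let $\kappa:=\lceil\frac14\log_2N\rceil$ and $J:=\lceil N\rceil^{d+2}$, and start from $C=C_0$. For $k=\kappa,\kappa-1,\dots,1$, take $n_k:=\lfloor n2^{-k-1}\rfloor$ fresh observations, put $t=t_k:=L2^k/N$, and perform three steps.

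1. *Vote.* For $x$ in the annulus $\mathcal A$ of $C$, define the window $V_x:=x+\rho M(y(x))$, where anchors and Macbeath regions refer to $C$ at level $t$. Label $x$ *inside* if $n_k^{-1}\sum_iY_i\mathbb 1\{X_i\in V_x\}\ge|V_x|/2$.

2. *Measure.* Draw $\theta_1,\dots,\theta_J$ independently from $\nu_0/|C_0|$. For each $i$, draw $J$ independent uniform points on the segment $[0.9\,\theta_i,1.1\,\theta_i]$, which lies in $\mathcal A$. Let $\hat r_i$ be $0.9$ plus $0.2$ times the fraction of these points labelled inside.

3. *Refit.* Choose $p_1,\dots,p_J\in\mathbb R^d$ to minimise $\sum_i|\langle p_i,\theta_i\rangle-1/\hat r_i|$ subject to
$$\langle p_i,\theta_i\rangle\ge\max\Big\{\tfrac{10}{11},\ \max_l\langle p_l,\theta_i\rangle\Big\},\qquad\max_{x\in C_0}\langle p_i,x\rangle\le\tfrac{10}9\qquad(1\le i\le J).$$
Replace $C$ by the polytope in $\mathcal G$ with Minkowski functional $\max\{\frac{10}{11}g_0,\ \max_i\langle p_i,\cdot\rangle\}$.

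The output is $\tilde C_n:=C\cap Q$. If $C_0$ has empty interior, or if $t>t_0(C)$ in some round, we output the empty set.

Only the $J^2$ sampled points need labels in each round. The computation therefore consists of $O(\log N)$ linear programs of size polynomial in $N$, together with polynomially many random draws, arithmetic operations and volume calculations for explicit polytopes in $\mathbb R^d$. This is the sense in which it takes polynomial time. The degree grows with $d$, and we make no claim of practicality.

## 4 Appendix: Proofs

The following covering result is proved in Section S1.2.

**Proposition 4.** *Let $K$ be a centred convex body and $0<t\le t_0(K)$. There exist finitely many sets $B_j=y_j+3M_j$, $j\in I$, where $M_j:=M(y_j)$, a subset $I_0\subseteq I$, and a map $x\mapsto j(x)$ from $\mathcal A$ to $I$, with the following properties.*

*(a) For $x\in\mathcal A$, we have $x\in B_{j(x)}$ and $\frac12M_{j(x)}\subseteq M(y(x))\subseteq2M_{j(x)}$.*

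*(b) We have $|B_j|\ge t$ for all $j\in I$, and for every $\lambda\ge1$,*
$$\sum_{j\in I_0}|B_j|\lesssim w_K(t),\qquad\sum_{j\in I}|B_j|\,e^{-\lambda|B_j|/t}\lesssim e^{-\lambda}w_K(t).$$

*(c) For every closed convex set $C$, there exists $I(C)\subseteq I$ with $\sum_{j\in I(C)}|B_j|\lesssim|C\triangle K|$ such that $j(x)\in I_0\cup I(C)$ whenever $x\in\mathcal A$ and either $x\in C\triangle K$ or $x+M(y(x))/32$ meets $\partial C$.*

*(d) There exists $c_0\in(0,1)$, depending only on $d$, such that every closed convex $C$ with $|C\triangle K|\le c_0|K|$ satisfies $0.9\,K\subseteq C\subseteq1.1\,K$.*

By (2), we may decrease $c_0$ so that $w_K(t)\le c_0|K|$ implies $t\le t_0(K)$.

We also need a form of Bernstein's inequality. Let $\mathbb P_n$ be the empirical measure and $P$ the law of one observation. Suppose that $\mathbb E(e^{|V|/b}\mid X)\le2$, and let $f=V\phi(X)$, where $|\phi|\le1$ and $\phi$ vanishes outside a set of volume $2\delta$. Then $\mathbb E|f/b|^k\le2\delta\,k!$ for all $k\ge1$. Hence $\log\mathbb Ee^{\lambda(f-\mathbb Ef)/b}\le4\lambda^2\delta$ for $0\le\lambda\le1/2$, and taking $\lambda=s/(8b)$ gives
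$$\mathbb P\{(\mathbb P_n-P)f\ge s\delta\}\le\exp\Big(-\frac{ns^2\delta}{16b^2}\Big),\qquad0<s\le b.\tag{8}$$
Expectations of suprema may be read as outer expectations.

### 4.1 Proofs of results in Section 2

Our first step is the local bracketing entropy bound.

**Proposition 5.** *Let $K\subseteq Q$ be a convex body, and let $0<\varepsilon\le\delta$.*

*(i) If $t>0$ and $w_K(t)\le\delta\le c_0|K|$, then*
$$H_{[\,]}(\varepsilon,\mathcal C(K,\delta))\lesssim\frac\delta t\Big(\frac\delta\varepsilon\Big)^{(d-1)/2}.$$

*(ii) If $\delta>c_0|K|$, then $H_{[\,]}(\varepsilon,\mathcal C(K,\delta))\lesssim(\delta/\varepsilon)^{(d-1)/2}+\log_+(1/\delta)$.*

*Proof.* (i) Place the origin at the centroid of $K$ and apply Proposition 4. Let $C\in\mathcal C(K,\delta)$. By (d), $C\triangle K\subseteq\mathcal A$. By (a)–(c), $C\triangle K$ is therefore covered by the boxes indexed by some $I'\subseteq I$ with $\sum_{j\in I'}|B_j|\le A\delta$, where $A\ge1$ depends only on $d$. Such a set $I'$ has at most $A\delta/t$ elements. By (b), the number of such sets is at most
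$$e^{A\delta/t}\prod_{j\in I}\big(1+e^{-|B_j|/t}\big)\le\exp\Big(\frac{A\delta}t+\sum_{j\in I}e^{-|B_j|/t}\Big)=e^{O(\delta/t)}.$$
Fix $I'$ and put $\rho:=\varepsilon/(A\delta)$. For each $j\in I'$, use (6) to enclose $C\cap B_j$ in a $\rho|B_j|$-bracket $(S_j,T_j)$. With $K':=K\setminus\bigcup_{j\in I'}B_j$, the pair
$$\Big(K'\cup\bigcup_{j\in I'}S_j,\ \ K'\cup\bigcup_{j\in I'}T_j\Big)$$
is an $\varepsilon$-bracket containing $C$. The logarithm of the number of such pairs is $O((\delta/t)\rho^{-(d-1)/2})$, which proves (i).

(ii) If $\delta>1$, apply (6) with $B=Q$. Otherwise, each non-empty $C\in\mathcal C(K,\delta)$ has $|C|\lesssim\delta$, so Steiner's formula gives $|C+[-\delta,\delta]^d|\lesssim\delta$. By John's theorem, $C+[-\delta,\delta]^d$ lies in a simplex $T$ of volume $O(\delta)$ and diameter $O(1)$. Round the vertices of $T$ to $\delta\mathbb Z^d$ to obtain $T'$. Comparing support functions shows that $C\subseteq T'$ and that $T'$ lies in a translate of $2T$. There are $O(\delta^{-d(d+1)})$ possibilities for $T'$, and we apply (6) in each. ∎

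Part (i) cannot be improved when $\delta=w_K(t)$ and $\varepsilon$ is a small multiple of $\delta$. This follows from Lemma S4 and the Varshamov–Gilbert bound.

Rescaling $W$ does not change the maximisers of $\sum_iW_i\mathbb 1_C(X_i)$. We therefore assume for the rest of this subsection that $b=1$, which forces $h<1$. For a convex body $K\subseteq Q$ and $\gamma\in(0,1]$, define
$$\zeta(C):=(\mathbb P_n-P)\{W(\mathbb 1_C-\mathbb 1_K)\},\qquad\Xi_\gamma:=\sup_{C\in\mathcal C}\big\{|\zeta(C)|-\gamma|C\triangle K|\big\}\ge0.$$

**Lemma 6.** *We have $\mathbb E\,\Xi_\gamma^2\lesssim r_n(K)^2$, with a constant depending only on $d$ and $\gamma$.*

*Proof.* Let $\rho:=\gamma^2/2048$. There exists $A=A(d,\gamma)\ge2/\rho$ such that
$$H_{[\,]}(\rho\delta,\mathcal C(K,\delta))\le\rho n\delta\qquad\text{for all }\delta\ge Ar_n(K).\tag{9}$$
Indeed, if $\delta\le c_0|K|$, use Proposition 5(i) with $t$ a large multiple of $\rho^{-(d+1)/2}/n$; by (3), $w_K(t)\le\delta$ once $A$ is large. Otherwise, use Proposition 5(ii) and $n\delta\ge A\log n$.

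Fix such a $\delta$. If $C\in\mathcal C(K,\delta)$ lies in the bracket $(S,T)$, then $|S\triangle K|\le2\delta$ and
$$|\zeta(C)|\le|\zeta(S)|+(\mathbb P_n-P)\big(|W|\mathbb 1_{T\setminus S}\big)+2\rho\delta.$$
Apply (8) with $s=\gamma/8$ to the first two terms, and take a union bound over the brackets. This gives
$$\mathbb P\Big\{\sup_{C\in\mathcal C(K,\delta)}|\zeta(C)|>\gamma\delta/2\Big\}\le3e^{\rho n\delta}e^{-2\rho n\delta}=3e^{-\rho n\delta}.$$
If $x\ge Ar_n(K)$ and $\Xi_\gamma>\gamma x/2$, then the event on the left occurs for $\delta=2^kx$ with some $k\ge0$. Hence $\mathbb P(\Xi_\gamma>\gamma x/2)\lesssim e^{-\rho nx}$. The result follows on integrating, since $nr_n(K)\ge\log2$. ∎

*Proof of Theorem 1.* Fix $K$ and take $\gamma:=\tau h/3$. By the definition of $\hat C_n$,
$$\mathcal E(\hat C_n)-\mathcal E(K)\le\zeta(\hat C_n)\le\gamma|\hat C_n\triangle K|+\Xi_\gamma\le\frac\tau3\big\{\mathcal E(\hat C_n)+\mathcal E(K)\big\}+\Xi_\gamma.$$
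Since $(1+\tau/3)/(1-\tau/3)\le1+\tau$, Lemma 6 completes the proof. ∎

*Proof of Theorem 2.* Write $w:=w_K(1/n)$. By (2), $r_n(K)\lesssim w$, so the upper bound follows from Theorem 1. For the lower bound, define
$$\Lambda(C):=\sum_{i=1}^nW_i(\mathbb 1_C-\mathbb 1_K)(X_i).$$
We show that $\Lambda(\hat C_n)$ is large on average, and that this is impossible if $\hat C_n$ is too close to $K$.

Take half-spaces $H_j$ and sets $E_j$ from Lemma S4 with $t=1/n$. Call $j$ *favourable* if $K\cap H_j$ contains exactly one design point, this point lies in $E_j$, and its value of $W$ is at most $-h$. This has probability at least $nq|E_j|(1-1/n)^{n-1}\gtrsim q$. Removing the interiors of the favourable half-spaces from $K$ leaves a member of $\mathcal C$. Its value of $\Lambda$ is at least $h$ times the number of favourable indices. Hence
$$\mathbb E\Lambda(\hat C_n)\ge c_1nw,\qquad\text{where }c_1\asymp qh.\tag{10}$$

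Next, apply Proposition 4 with the origin at the centroid of $K$ and $t=\eta/n$, where $0<\eta\le(4d)^{-d}$. Let $Z_j:=\sum_i|W_i|\mathbb 1\{X_i\in B_j\}$, so that $\mathbb EZ_j\le n|B_j|$ and $\mathbb Ee^{Z_j}\le e^{n|B_j|}$. Let $\lambda\ge1$ and $D:=1+\lambda/\eta$. On the event $\Omega:=\{|\hat C_n\triangle K|\le c_0|K|\}$, the boxes indexed by $I_0\cup I(\hat C_n)$ cover $\hat C_n\triangle K$. Therefore
$$\Lambda(\hat C_n)\le\sum_{j\in I_0}Z_j+Dn\sum_{j\in I(\hat C_n)}|B_j|+\sum_{j\in I}\big(Z_j-Dn|B_j|\big)^+\qquad\text{on }\Omega.$$
Since $z^+\le e^z$, the $j$th term in the last sum has expectation at most $e^{-\lambda|B_j|/t}$. Proposition 4 and (3) now give
$$\mathbb E\{\Lambda(\hat C_n)\mathbb 1_\Omega\}\lesssim\big(\eta^{1/d}+\eta^{-1}e^{-\lambda}\big)nw+Dn\,\mathbb E|\hat C_n\triangle K|.\tag{11}$$

On $\Omega^c$, we use $\Lambda(\hat C_n)=n\{\zeta(\hat C_n)-\mathcal E(\hat C_n)\}\le n\Xi_h$. Since $w\le|K|$, for any $\varepsilon>0$ we have
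$$\mathbb E\{\Lambda(\hat C_n)\mathbb 1_{\Omega^c}\}\le\frac{\varepsilon n}{w}\,\mathbb E\,\Xi_h^2+\frac{nw}\varepsilon\,\mathbb P(\Omega^c)\le A'\varepsilon nw+\frac n{c_0\varepsilon}\,\mathbb E|\hat C_n\triangle K|,\tag{12}$$
where $A'=A'(d,h)$ comes from Lemma 6. Choose $\eta$ and $\varepsilon$ small, and then $\lambda$ large, so that the multiples of $nw$ in (11) and (12) add up to at most $c_1nw/2$. Comparison with (10) proves the lower bound. ∎

### 4.2 Proofs of results in Section 3

*Proof of Theorem 3(i).* Both $W$ and $Y$ satisfy the hypothesis of (8) with $b\asymp\sigma$. Throughout, $c>0$ depends only on $d$, and $N_0$ is sufficiently large.

*The pilot.* By John's theorem and polytopal approximation, we can choose $k_0$ so that every convex body $K$ contains a polytope with at most $k_0$ vertices that misses volume at most $c_0|K|/8$. Rounding its vertices to the grid changes it by volume $O(1/N)$. As $|K|\ge N^{-1/2}$, we obtain $C_*\in\mathcal P$ with $|C_*\triangle K|\le c_0|K|/4$.

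Suppose that $C\in\mathcal P$ has $\delta:=|C\triangle K|>c_0|K|/2$. Then $W(\mathbb 1_C-\mathbb 1_{C_*})(X)$ has mean at most $-\delta/2$, and $|C\triangle C_*|\le2\delta$. By (8), $C$ fits the pilot sample at least as well as $C_*$ with probability at most $e^{-c\sqrt N}$. The family $\mathcal P$ has polynomial size in $N$. So, outside an event of probability $O(1/N)$,
$$|C_0\triangle K|\le c_0|K|/2\le c_0|C_0|.$$
The exceptional event contributes $O(1/N)$ to the risk, and from now on we condition on a pilot outside it. Proposition 4(d), applied to $C_0$, shows that $K\in\mathcal G$. Moreover, $t_k\lesssim LN^{-3/4}$ and $|C|\gtrsim N^{-1/2}$ for $C\in\mathcal G$, so the algorithm does not stop early.

*The votes.* Condition on the current body $C\in\mathcal G$ at the start of round $k$. Apply Proposition 4 to the body $C$ at level $t=t_k$, with $K$ as the competing set. Let $\pi(x)$ be the probability that $x\in\mathcal A$ is labelled incorrectly.

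If $V_x$ does not meet $\partial K$, then it is either contained in $K$ or disjoint from it. The statistic in Step 1 then has mean $|V_x|$ or $0$ respectively. Since $n_k/\sigma^2\gtrsim L/t$, it follows from (8) and Proposition 4(a) that
$$\pi(x)\le\exp\big(-cL\rho^d|B_{j(x)}|/t\big).$$
By Proposition 4(b), these points contribute $O(\rho\,w_C(t))$ to $\int_{\mathcal A}\pi$, provided that $L$ is large enough in terms of $d$ and $\rho$.

If $V_x$ meets $\partial K$, then $j:=j(x)\in I_0\cup I(K)$ by Proposition 4(c). In addition, $x\in B_j$ and $x+2\rho M_j$ meets $\partial K$. For fixed $j$, the set of points with these two properties has volume $O(\rho|B_j|)$. Indeed, after putting $M_j$ in John position, it lies in a ball of bounded radius and within distance $O(\rho)$ of the boundary of a convex set. Summing over $j$ and using (4), we conclude that
$$\int_{\mathcal A}\pi\lesssim\rho\{|C\triangle K|+w_C(t)\}\lesssim\rho\{|C\triangle K|+w_K(t)\}.\tag{13}$$

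*The refit.* Let $C'$ be the next iterate. Taking $p_i$ to be a subgradient of $g_K$ at $\theta_i$ gives a feasible point of the linear program, because $K\in\mathcal G$. Also, $g_{C'}(\theta_i)=\langle p_i,\theta_i\rangle$ at the optimum. Hence
$$\sum_i|g_{C'}(\theta_i)-g_K(\theta_i)|\le2\sum_i\Big|\frac1{\hat r_i}-g_K(\theta_i)\Big|\lesssim\sum_i\Big|\hat r_i-\frac1{g_K(\theta_i)}\Big|.$$
Given $\theta_i$, the $i$th term on the right has expectation at most $J^{-1/2}+\int_{0.9}^{1.1}\pi(r\theta_i)\,dr$. Integrating in polar coordinates gives
$$|C_0|\ \mathbb E\,\frac1J\sum_i|g_{C'}(\theta_i)-g_K(\theta_i)|\lesssim\frac1N+\int_{\mathcal A}\pi.\tag{14}$$

In suitable linear coordinates, $C_0$ lies between the balls of radii $1$ and $d^{3/2}$ about the origin. The functions $|g_{C'}-g_K|$, for $C'\in\mathcal G$, are then uniformly bounded and uniformly Lipschitz on $\partial C_0$. Cover $\partial C_0$ by $O(N^d)$ disjoint cubes of side $1/N$. This shows that the largest difference, over these functions, between the average over $\theta_1,\dots,\theta_J$ and the mean under $\nu_0/|C_0|$ has expectation
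$$O\big(N^{-1}+(N^d/J)^{1/2}\big)=O(1/N).$$
Since
$$|C'\triangle K|=\int|g_{C'}^{-d}-g_K^{-d}|\,d\nu_0\lesssim\int|g_{C'}-g_K|\,d\nu_0,$$
we deduce from (13) and (14) that
$$\mathbb E\big(|C'\triangle K|\ \big|\ C\big)\le A\rho\{|C\triangle K|+w_K(t_k)\}+A/N,$$
where $A$ depends only on $d$.

*Conclusion.* Fix $\rho:=\min\{1/32,1/(16A)\}$, and then fix $L$ as above. Iterating the last inequality over the $\kappa$ rounds, the expected final error is at most
$$16^{-\kappa}+\sum_{k=1}^\kappa16^{-k}w_K(L2^k/N)+\frac{2A}N\ \lesssim\ w_K(1/N),$$
by (2) and (3). Intersecting with $Q$ does not increase the error. ∎

*Proof of Theorem 3(ii).* Write $w:=w_K(1/N)$. By (2), $w\le|K|/2$ when $N_0$ is large. Every $G\in\mathcal C(K,w)$ therefore has $|G|\ge N^{-1/2}$, and $w_G(1/N)\lesssim w$ by (4). The upper bound now follows from (i).

For the lower bound, we use Assouad's method. Take $H_j$ and $E_j$, $1\le j\le k$, from Lemma S4 with $t=1/N$. For $\omega\in\{0,1\}^k$, let
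$$K_\omega:=K\setminus\bigcup_{j:\,\omega_j=1}\operatorname{Int}H_j.$$
The removed points lie in the wet part, so $K_\omega\in\mathcal C(K,w)$. The set $E_j$ is contained in $K_\omega$ if $\omega_j=0$, and is disjoint from it if $\omega_j=1$.

If $\omega$ and $\omega'$ differ in one coordinate, the Kullback–Leibler divergence between the corresponding laws of the data is $n|K_\omega\triangle K_{\omega'}|/(2\sigma^2)\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. For any estimator $\hat G$, we have $|E_j\setminus\hat G|+|E_j\cap\hat G|=|E_j|$, and hence
$$2^{-k}\sum_\omega\mathbb E_{K_\omega}|\hat G\triangle K_\omega|\ge\frac14\sum_{j=1}^k|E_j|\gtrsim w.\qquad∎$$

## S1 Technical preparation for Section 4

Throughout this section, $K$ is a centred convex body, and $v$, $w$, $M$, $u$ and $g$ refer to $K$.

### S1.1 Macbeath regions and the wet part

The facts in this subsection are essentially classical (Macbeath, 1952; Ewald, Larman and Rogers, 1970; Bárány and Larman, 1988). We prove them in the form that we need.

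By convexity, for $y,y'\in K$ and $s\in[0,1]$,
$$M((1-s)y+sy')\supseteq(1-s)M(y)+sM(y').\tag{S1}$$
The Brunn–Minkowski inequality then shows that $u^{1/d}$ is concave. If $y'=y+\varepsilon z$ with $z\in M(y)$ and $0<\varepsilon<1$, then $y'=(1-\varepsilon)y+\varepsilon(y+z)$ and $y=\{y'+\varepsilon(y-z)\}/(1+\varepsilon)$. So (S1) gives
$$(1-\varepsilon)M(y)\subseteq M(y')\subseteq(1+\varepsilon)M(y).\tag{S2}$$
For $\theta\in\partial K$, write $y_a:=(1-a)\theta$, and note that $a\theta\in M(y_a)$ when $0<a\le1/2$.

**Lemma S1.** *(i) We have $u\asymp v$ on $\operatorname{Int}K$.*

*(ii) For $0<t\le t_0(K)$, the number $a_t=a_t(\theta)$ is well defined, $u(y_{a_t})<2^dt$, and $u(y_a)\ge t$ for all $a\in[a_t,1]$.*

*(iii) We have $w(t)\asymp|\{u<t\}|$ for all $t>0$, and (3) holds.*

*Proof.* (i) Any half-space containing $y$ contains at least half of $y+M(y)$, so $u\le2v$. Conversely, let $\xi$ minimise the coercive function $\Phi(\xi):=\int_Ke^{\langle\xi,x-y\rangle}dx$. Then $p(x):=e^{\langle\xi,x-y\rangle}\mathbb 1_K(x)/\Phi(\xi)$ is a log-concave density with mean $y$. Markov's inequality gives $v(y)\le\Phi(\xi)$, while
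$$u(y)=\Phi(\xi)\int\{p(y+z)\,p(y-z)\}^{1/2}dz.$$
The integral is affine invariant. It is bounded below in terms of $d$, because an isotropic log-concave density is at least $2^{-8d}$ on the ball of radius $1/9$ about its mean (Lovász and Vempala, 2007, Theorem 5.14).

(ii) We claim that
$$u(y_a)\ge(a/a')^d\,u(y_{a'})\quad(0<a\le a'\le1),\qquad u(y_a)\lesssim(a/a')\,u(y_{a'})\quad(0<a\le a'\le1/2).\tag{S3}$$
The first bound follows from (S1). For the second, (S1) gives $M(y_a)\subseteq2M(y_{a'})$. Let $\ell$ be a linear functional with $\ell\le1$ on $K$ and $\ell(\theta)=1$. Then $|\ell|\le a$ on $M(y_a)$, whereas $\ell(a'\theta)=a'$. The symmetric body $M(y_{a'})$ has its largest section parallel to $\ker\ell$ through the origin, and it contains the double cone over that section with apexes $\pm a'\theta$. Therefore
$$|M(y_{a'})\cap\{|\ell|\le a\}|\le d\,(a/a')\,u(y_{a'}),$$
which proves the claim.

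By (S3), $u(y_{1/2})\ge2^{-d}u(0)\ge t$ and $u(y_a)\to0$ as $a\to0$, so $a_t$ is well defined. Its minimality and (S3) give $u(y_{a_t})<2^dt$. The last assertion follows from the concavity of $u^{1/d}$.

(iii) Let $\bar w(t):=|\{u<t\}|$. For $t\le t_0(K)$, concavity shows that the set of $a$ with $u(y_a)<t$ contains $(0,a_t/2]$ and is contained in $[0,a_t)$. Thus $\bar w(t)\asymp\int a_t\,d\nu$. By (ii) and (S3), for $t\le t'\le t_0(K)$,
$$a_{t'}\lesssim(t'/t)\,a_t,\qquad a_t\lesssim(t/t')^{1/d}a_{t'},\qquad a_{t_0(K)}\asymp1.$$
Hence $\bar w$ satisfies (3); for arguments above $t_0(K)$, use $\bar w\asymp|K|$. Part (i) now gives $w\asymp\bar w$. ∎

### S1.2 Covering the symmetric difference

Define the radial reflection $R(r\theta):=(2-r)\theta$ on $\mathcal A$, so that $R(x)=\{2/g(x)-1\}x$. On $\mathcal A\setminus K$, it is injective and multiplies volume by a factor between $3^{-(d-1)}$ and $1$. For a closed convex set $C$, let
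$$F:=(K\setminus C)\cup R\big((C\setminus K)\cap\mathcal A\big)\subseteq K,$$
so that $|F|\le|C\triangle K|$. The next lemma shows that an error at a single point forces an error on a fixed fraction of a Macbeath region. It is our counterpart of the pointwise bounds on invelopes in Feng et al. (2021).

**Lemma S2.** *Let $y\in\operatorname{Int}K$ and $M:=M(y)$. Suppose that either*

*(i) $y+M/4\not\subseteq\operatorname{Int}C$; or*

*(ii) $y\in\mathcal A$ and $R(y)+M/32$ meets $C$.*

*Then $|F\cap(y+M/2)|\gtrsim u(y)$.*

*Proof.* In case (i), choose $y'\in(y+M/4)\setminus\operatorname{Int}C$. Some half-space with $y'$ on its boundary meets $C$ in a null set. So at least half of $y'+M/4\subseteq y+M/2$ lies in $K\setminus C$.

Now assume (ii) and $y+M/4\subseteq C$. Write $y=(1-a)\theta$ with $0<a\le1/2$, and choose $z_0\in M/32$ with $(1+a)\theta+z_0\in C$. Put $x_1:=(1+3a/4)\theta$. By convexity, $C$ contains
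$$U:=\tfrac78\{(1+a)\theta+z_0\}+\tfrac18(y+M/4)=x_1+\tfrac78z_0+M/32\ \subseteq\ x_1+M/16.$$
Let $x=x_1+z/16\in U$, with $z\in M$. Since $x_1=\beta y$ for some $\beta>1$,
$$g(x_1\pm z/16)\le(\beta-1/16)\,g(y)+g(y\pm z)/16\le g(x_1)+a/16.$$
By the convexity of $g$, it follows that $|g(x)-g(x_1)|\le a/16$. In particular, $x\in(C\setminus K)\cap\mathcal A$. Moreover,
$$R(x)-y=\frac a4\,\theta+\Big(\frac2{g(x)}-1\Big)\frac z{16}+\frac{2\{g(x_1)-g(x)\}}{g(x)}\,\theta\ \in\ \Big(\frac14+\frac1{16}+\frac18\Big)M,$$
because $a\theta\in M$. Thus $R(U)\subseteq F\cap(y+M/2)$, and $|R(U)|\ge3^{-(d-1)}32^{-d}u(y)$. ∎

Choose a maximal family of points $y_j\in\operatorname{Int}K$ for which the sets $y_j+M_j/10$ are pairwise disjoint, where $M_j:=M(y_j)$. The family is countable. Put
$$u_j:=|M_j|,\qquad D_j:=y_j+\tfrac56M_j,\qquad B_j:=y_j+3M_j.$$
For $y\in\operatorname{Int}K$, let $j[y]$ be the first index $j$ such that $y+M(y)/10$ meets $y_j+M_j/10$. Applying (S2) at a common point gives $\frac9{11}M_j\subseteq M(y)\subseteq\frac{11}9M_j$, and then $y-y_j\in\frac29M_j$. Consequently, for $j=j[y]$,
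$$y+M(y)/2\subseteq D_j,\qquad y+2M(y)\subseteq B_j.\tag{S4}$$
If $x\in D_j$, then (S2) shows that $y_j+M_j/10$ lies in $x+6M(x)$ and has volume at least $20^{-d}u(x)$. So no point belongs to more than $120^d$ of the sets $D_j$. It follows that, for any measurable $F'\subseteq K$ and $c>0$,
$$\sum_{j:\,|F'\cap D_j|\ge cu_j}|B_j|\lesssim|F'|/c.\tag{S5}$$

*Proof of Proposition 4.* Define
$$I:=\{j:u_j\ge(9/11)^dt\},\qquad I_0:=\{j\in I:u_j\le(22/9)^dt\},\qquad j(x):=j[y(x)].$$
The set $I$ is finite by disjointness, and $j(x)\in I$ by Lemma S1(ii).

(a) In the notation of (5), $x-y(x)=(r-1+a)\theta$ with $0\le r-1+a\le2a$. Hence $x\in y(x)+2M(y(x))$, and (a) follows from (S4) and the inclusions preceding it.

(b) For $j\in I$, we have $|B_j|=3^du_j\ge t$. If $s\le|B_j|<2s$, then $y_j+M_j/10$ has volume of order $s$ and lies in $\{u<2s\}$, by (S2). These sets are disjoint. So for $s\ge t$, Lemma S1(iii) bounds the number of such $j$ by $O(w(s)/s)=O(w(t)/t)$. Summing over $s=2^kt$, $k\ge0$, proves (b).

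(c) Let $I(C):=\{j\in I:|F\cap D_j|\ge cu_j\}$, where $c>0$ is sufficiently small in terms of $d$. The volume bound is (S5). Let $x=r\theta$ be as in (c). If $|1-r|\le a_t(\theta)$, then $u(y(x))<2^dt$, so $j(x)\in I_0$. Otherwise there are two cases. If $r<1$, then $y(x)=x$ satisfies hypothesis (i) of Lemma S2. If $r>1$, then $R(y(x))=x$ and hypothesis (ii) holds. In both cases, Lemma S2 and (S4) give $j(x)\in I(C)$.

(d) By (S3), every $y\in0.9\,K$ has $u(y)\gtrsim|K|$. If some such $y$ lies outside $C$, then Lemma S2(i) gives $|C\triangle K|\gtrsim|K|$. If instead $0.9\,K\subseteq C$ but $C\not\subseteq1.1\,K$, then $C$ contains a point $x$ with $g(x)=1.1$. Lemma S2(ii), with $y=R(x)$, gives the same bound. So (d) holds for small enough $c_0$. ∎

**Lemma S3.** *Inequality (4) holds.*

*Proof.* Suppose that $y\in C\cap\operatorname{Int}K$ satisfies $v_C(y)\le t$ and $u(y)\ge2^{d+2}t$. Some half-space containing $y$ meets $C$ in volume at most $t$, but it meets $y+M(y)/2$ in volume at least $2^{-d-1}u(y)$. Hence
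$$|(K\setminus C)\cap(y+M(y)/2)|\ge2^{-d-2}u(y).$$
By (S4) and (S5), the set of such $y$ has volume $O(|K\setminus C|)$. Up to a null set, the rest of the wet part of $C$ lies in $(C\setminus K)\cup\{u<2^{d+2}t\}$. Now apply Lemma S1(iii). ∎

### S1.3 Caps that can be removed independently

A body need not have many disjoint caps; for instance, every cap of a simplex contains a vertex. It is enough that each cap has a part of its own. Selections of this kind also underlie the variance lower bounds of Bárány and Reitzner (2010).

**Lemma S4.** *For $0<t\le|K|$, there exist $k\gtrsim w(t)/t$ closed half-spaces $H_1,\dots,H_k$ and sets $E_j\subseteq K\cap\operatorname{Int}H_j$ such that $|K\cap H_j|\le t$, $|E_j|\gtrsim t$, and $E_j\cap H_i=\emptyset$ whenever $i\ne j$.*

*Proof.* Apply the construction in Proposition 4 at level $t':=ct$. By Lemma S1(i), we may take $c$ so small that $t'\le t_0(K)$ and $v(y_j)\le t$ for all $j\in I_0$. Every $x=r\theta\in K$ with $u(x)<t'$ has $1-r<a_{t'}(\theta)$, and so lies in a box indexed by $I_0$. These boxes have volume $O(t)$, so $I_0$ has $\gtrsim w(t)/t$ elements by Lemma S1(iii).

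For $j\in I_0$, choose $H_j$ with $y_j\in\partial H_j$ and $|K\cap H_j|=v(y_j)$. Put $E_j:=(y_j+M_j/10)\cap\operatorname{Int}H_j$, which has volume $u_j/(2\cdot10^d)\gtrsim t$.

Fix $i\in I_0$ and write $H_i=\{\ell\le1\}$, where $\ell$ is affine and $\min_K\ell=0$. Since $\ell\ge0$ on $y_j+M_j$, the values of $\ell$ on $y_j+M_j/10$ lie between $0.9\,\ell(y_j)$ and $1.1\,\ell(y_j)$. So if $H_i$ meets $E_j$, then $E_j\subseteq K\cap\{\ell\le2\}$. Dilation about a zero of $\ell$ in $K$ shows that this last set has volume at most $2^dt$. As the $E_j$ are disjoint, $H_i$ meets at most $D$ of them, where $D$ depends only on $d$.

Join distinct $i,j\in I_0$ if $H_i$ meets $E_j$ or $H_j$ meets $E_i$. The resulting graph has average degree at most $2D$. By Turán's theorem, it has an independent set containing at least a fraction $1/(2D+1)$ of $I_0$, and these indices have the required properties. ∎
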